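\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Burgers-Hilbert Equation]{The Cubic Lifespan of a Burgers-Hilbert Equation via a Trilinear Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Small smooth solutions of the inviscid Burgers-Hilbert equation are known to persist on a cubically nonlinear time-scale. We give an elementary proof of this result, including the Sobolev and Lipschitz bounds of Hunter, Ifrim, Tataru and Wong. Both bounds come from one trilinear identity, and the only commutator estimate needed is the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions $u(t,x)$, $x\in\Rl$, of the inviscid Burgers-Hilbert problem
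\begin{equation}
\label{bh}
u_t+uu_x=\Hi u,\qquad u(0,x)=u_0(x),
\end{equation}
with data of size $\epsilon\ll1$ in the Sobolev space $H^2(\Rl)$. The Hilbert transform $\Hi$ has symbol $-i\sgn\xi$. Thus it is skew-adjoint, its square is minus the identity, and $\Hi\partial_x=|\partial_x|$.

The equation arises in the study of vorticity discontinuities \cite{marsden,biello}. Its linear waves all have frequency one and do not decay. Biello and Hunter \cite{biello} found numerically that small solutions nonetheless stay smooth for a time of order $\epsilon^{-2}$, whereas those of the Burgers equation break at times of order $\epsilon^{-1}$. Hunter and Ifrim \cite{hunter} proved this by changing the spatial coordinate. Hunter, Ifrim, Tataru and Wong \cite{hitw} then gave a shorter proof by a modified energy method, which has since been adapted to related problems \cite{ew,hmsz,ccz}. We give a simpler proof of their theorem.

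\begin{theorem}
\label{th:main}
There are universal constants $\epsilon_0,\alpha>0$ such that the following holds for $0<\epsilon\le\epsilon_0$, with $I^\epsilon=[-\alpha/\epsilon^2,\alpha/\epsilon^2]$.

$a)$ If $k\ge2$ is real, $u_0\in H^k(\Rl)$ and $\|u_0\|_{H^2}\le\epsilon$, then \eqref{bh} has a unique solution $u\in C(I^\epsilon;H^k)\cap C^1(I^\epsilon;H^{k-1})$, and
\[
\|u\|_{L^\infty(I^\epsilon;H^s)}\le C_s\|u_0\|_{H^s}\qquad\text{for all real } 0\le s\le k.
\]

$b)$ Any two such solutions $u_1,u_2$ satisfy, with a universal constant $C$,
\[
\|u_1-u_2\|_{L^\infty(I^\epsilon;L^2)}\le C\|u_1(0)-u_2(0)\|_{L^2}.
\]
\end{theorem}

The proof in \cite{hitw} builds an energy from a normal form transformation and then extracts several successive cancellations from its time derivative. What remains is bounded by the Calder\'on-type commutator estimate of \cite{dmp}, an interpolation inequality and a Littlewood-Paley argument. Part $(b)$ is treated by a second computation, for the linearized equation.

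Here these steps are replaced by one observation, Lemma~\ref{lem:tri}. Along the flow, a cubic term $\int abc\,dx$ is the time derivative of $-\int\Hi a\,\Hi b\,\Hi c\,dx$, up to quartic errors that lose no derivatives. This holds for each cubic term separately, so no cancellation between terms has to be found. The same lemma serves for derivatives of a solution and for differences of solutions, and the errors are bounded by taking absolute values of Fourier transforms. Beyond that, we use only the classical short-time existence of smooth solutions.

The idea of correcting the energy by a cubic term belongs to \cite{hitw}, and our corrections turn out to equal theirs; what is new is the way they are obtained and estimated. Identity \eqref{tricomi} below is the classical product formula of Tricomi and Cotlar \cite{tricomi,cotlar}, which also appears in \cite{hunter}. The evolution of $\Hi u$ along characteristics was used in \cite{ccg} to prove blow-up, and pointwise Fourier bounds were applied to modified energies in \cite{ew}. The final passage to nonsmooth data and fractional $s$ is a standard nonlinear interpolation argument \cite{tartar,bona,abitz}, which we write out in full.

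\section{The Trilinear Identity}

Ordinary energy identities for \eqref{bh}, such as
\[
\frac{d}{dt}\|u_{xx}\|_{L^2}^2=-5\int u_xu_{xx}^2\,dx,
\]
have cubic right-hand sides, and on their own they control the solution only for a time of order $\epsilon^{-1}$. To go further we integrate the cubic terms in time.

Let $\hat g(\xi)=\int e^{-ix\xi}g\,dx$, and give the hyperplane $\Gamma_m=\{\xi_1+\dots+\xi_m=0\}$ the measure $d\sigma=(2\pi)^{1-m}d\xi_1\cdots d\xi_{m-1}$, so that
\[
\int g_1\cdots g_m\,dx=\int_{\Gamma_m}\hat g_1(\xi_1)\cdots\hat g_m(\xi_m)\,d\sigma .
\]
Almost everywhere on $\Gamma_3$, two of the signs $s_i=\sgn\xi_i$ agree and the third is opposite, so $s_1s_2+s_2s_3+s_3s_1=-1$. Therefore, for $a,b,c\in H^1$,
\begin{equation}
\label{tricomi}
\int \big(a\,\Hi b\,\Hi c+\Hi a\;b\;\Hi c+\Hi a\,\Hi b\;c\big)\,dx=\int abc\,dx .
\end{equation}
If $a,b,c$ solve the linear equation $f_t=\Hi f$, then $(\Hi f)_t=-f$, and \eqref{tricomi} says that
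\[
\frac{d}{dt}\int\Hi a\,\Hi b\,\Hi c\,dx=-\int abc\,dx .
\]
We shall see that a transport term hardly disturbs this relation.

To measure the errors, set
\[
M(g_1,\dots,g_m)=\int_{\Gamma_m}|\hat g_1(\xi_1)\cdots\hat g_m(\xi_m)|\,d\sigma,
\qquad
\|g\|_A=\frac1{2\pi}\|\hat g\|_{L^1}\le\|g\|_{H^1}.
\]
The form $M$ is symmetric, is subadditive in each argument, and does not change when $\Hi$ is applied to an argument. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{cs}
\Big|\int g_1\cdots g_m\,dx\Big|\le M(g_1,\dots,g_m)\le\|g_1\|_{L^2}\|g_2\|_{L^2}\prod_{i\ge3}\|g_i\|_A .
\end{equation}
Products and commutators obey
\begin{equation}
\label{split}
M(fg,\dots)\le M(f,g,\dots),\qquad
M\big(\big[|\partial_x|,v\big]f,\dots\big)\le M(v_x,f,\dots).
\end{equation}
The first inequality holds because $\widehat{fg}=\frac1{2\pi}\hat f*\hat g$. The second holds because $\big||\xi|-|\eta|\big|\le|\xi-\eta|$ and $\big[|\partial_x|,v\big]f$ has Fourier transform
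\[
\frac1{2\pi}\int\big(|\xi|-|\eta|\big)\,\hat v(\xi-\eta)\hat f(\eta)\,d\eta .
\]

From now on $J$ is a time interval containing $0$. Given a velocity $v\in C(J;H^2)$, define
\[
Lf=f_t+(vf)_x-\Hi f .
\]
For $f\in C(J;H^1)\cap C^1(J;L^2)$, the ordinary energy identity reads
\begin{equation}
\label{energy}
\frac{d}{dt}\|f\|_{L^2}^2=\int\big(2f\,Lf-v_xf^2\big)\,dx .
\end{equation}

\begin{lemma}
\label{lem:tri}
If $a,b,c\in C(J;H^1)\cap C^1(J;L^2)$, then
\begin{multline*}
\Big|\int abc\,dx+\frac{d}{dt}\int\Hi a\,\Hi b\,\Hi c\,dx\Big|\\
\le 4M(v_x,a,b,c)+M(La,b,c)+M(a,Lb,c)+M(a,b,Lc).
\end{multline*}
\end{lemma}

\begin{proof}
Let $D=\partial_t+v\partial_x$. Applying $\Hi$ to the definition of $Lf$ gives
\[
D\Hi f=-f+R_f,\qquad R_f=\Hi Lf-\big[|\partial_x|,v\big]f .
\]
Use $\frac{d}{dt}\int g\,dx=\int(Dg+v_xg)\,dx$ with $g=\Hi a\,\Hi b\,\Hi c$, and expand $Dg$ by the product rule. By \eqref{tricomi}, the terms coming from $-a$, $-b$, $-c$ add up to $-\int abc\,dx$. Hence the expression to be estimated equals
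\[
\int\big(v_x\,\Hi a\,\Hi b\,\Hi c+R_a\,\Hi b\,\Hi c+\Hi a\,R_b\,\Hi c+\Hi a\,\Hi b\,R_c\big)\,dx .
\]
The first term is bounded by $M(v_x,a,b,c)$. By \eqref{split}, the second is bounded by $M(La,b,c)+M(v_x,a,b,c)$, and the last two are symmetric to it.
\end{proof}

\section{The Energy Estimates}

We now deduce Theorem~\ref{th:main} from Lemma~\ref{lem:tri}. The following form of Gronwall's inequality does not require the correction $G$ to be small compared with the energy $N$. This is why $\epsilon_0$ and $\alpha$ will not depend on $k$.

\begin{lemma}
\label{lem:ode}
Suppose that $N,G\in C^1(J)$, $N\ge0$, and that for some constant $K\ge 0$
\[
|N'|\le KN,\qquad |G|\le KN,\qquad |N'+G'|\le K^2N .
\]
Then $N(t)\le e^{2K+2K^2|t|}N(0)$ on $J$.
\end{lemma}

\begin{proof}
By the first inequality, $N$ vanishes either everywhere or nowhere. In the latter case
\[
\Big|\Big(\log N+\frac GN\Big)'\Big|=\Big|\frac{N'+G'}{N}-\frac GN\,\frac{N'}{N}\Big|\le2K^2 .
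\]
Integrate, and use $|G/N|\le K$ at both endpoints.
\end{proof}

We begin with the derivatives of a smooth solution. Write $u^{(j)}=\partial_x^ju$ and $H^\infty=\bigcap_n H^n$.

\begin{lemma}
\label{lem:der}
Let $u\in C^1(J;H^\infty)$ solve \eqref{bh}, with $\|u_x\|_A\le\delta$ on $J$. For each integer $n\ge0$ there is a constant $C_n$, depending only on $n$, such that
\[
\|u^{(n)}(t)\|_{L^2}\le e^{C_n(\delta+\delta^2|t|)}\|u^{(n)}(0)\|_{L^2},\qquad t\in J.
\]
\end{lemma}

\begin{proof}
The $L^2$ norm is conserved, so let $n\ge1$ and $N=\|u^{(n)}\|_{L^2}^2$. Take $v=u$ in the definition of $L$. For $j\ge1$, the Leibniz rule gives
\begin{equation}
\label{leibniz}
Lu^{(j)}=u^{(1)}u^{(j)}-\sum_{p=1}^j\binom jp u^{(p)}u^{(j+1-p)} .
\end{equation}
By \eqref{energy}, there are then constants $c_p$, depending only on $n$ and $p$, such that
\[
N'=\sum_{p=1}^n c_p\int u^{(n)}u^{(p)}u^{(n+1-p)}\,dx .
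\]
Define $G$ by applying $\Hi$ to every factor:
\[
G=\sum_{p=1}^n c_p\int \Hi u^{(n)}\,\Hi u^{(p)}\,\Hi u^{(n+1-p)}\,dx .
\]
Then $|N'|$ and $|G|$ are bounded by linear combinations of the quantities
\begin{equation}
\label{terms}
M\big(u^{(j_1)},\dots,u^{(j_m)}\big),\qquad 1\le j_i\le n,\qquad \sum_{i=1}^m(j_i-1)=2n-2,
\end{equation}
with $m=3$. Next apply Lemma~\ref{lem:tri} to each summand, and use \eqref{leibniz} and \eqref{split}. Each error term either has an extra argument $u^{(1)}$, or has one argument $u^{(j)}$ replaced by a pair $u^{(p)},u^{(j+1-p)}$ with $1\le p\le j$. Neither operation changes $\sum(j_i-1)$. So $|N'+G'|$ is bounded by a linear combination of the quantities \eqref{terms} with $m=4$.

To estimate \eqref{terms}, fix a point of $\Gamma_m$ and relabel so that $|\xi_1|\ge|\xi_2|\ge\cdots$. Since $1\le j_i\le n$,
\[
\prod_{i=1}^m|\xi_i|^{j_i-1}\le|\xi_1|^{j_1-1}|\xi_2|^{2n-1-j_1}\le|\xi_1\xi_2|^{n-1}.
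\]
Summing over the possible positions of the two largest frequencies and using \eqref{cs}, we find that \eqref{terms} is at most
\[
\binom m2 M\big(u^{(n)},u^{(n)},u_x,\dots,u_x\big)\le\binom m2\delta^{m-2}N .
\]
Hence Lemma~\ref{lem:ode} applies, with $K$ equal to $\delta$ times a constant depending on $n$.
\end{proof}

Differences of solutions are handled in the same way.

\begin{lemma}
\label{lem:diff}
Let $u_1,u_2\in C(J;H^2)\cap C^1(J;H^1)$ solve the equation in \eqref{bh}, with $\|\partial_xu_i\|_A\le\delta$ on $J$. Then $w=u_1-u_2$ satisfies
\[
\|w(t)\|_{L^2}\le e^{3\delta+9\delta^2|t|}\|w(0)\|_{L^2},\qquad t\in J.
\]
\end{lemma}

\begin{proof}
Take $v=(u_1+u_2)/2$, so that $\|v_x\|_A\le\delta$ and $\|w_x\|_A\le2\delta$. The difference of the two equations, and the $x$-derivative of their average, are
\[
Lw=0,\qquad Lv_x=-\tfrac14(ww_x)_x .
\]
Let $N=\|w\|_{L^2}^2$. Then $N'=-\int v_xw^2\,dx$ by \eqref{energy}, and we set $G=-\int\Hi v_x\,(\Hi w)^2\,dx$. By \eqref{cs}, both $|N'|$ and $|G|$ are at most $\delta N$. Lemma~\ref{lem:tri} gives
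\begin{align*}
|N'+G'|&\le4M(v_x,v_x,w,w)+\tfrac14M\big((ww_x)_x,w,w\big)\\
&\le4M(v_x,v_x,w,w)+\tfrac12M(w,w_x,w_x,w)\le6\delta^2N,
\end{align*}
where the second step uses $|\xi_1|\le|\xi_2|+|\xi_3|$ on $\Gamma_3$ and then \eqref{split}. Now apply Lemma~\ref{lem:ode} with $K=3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Smooth data.} We recall the classical local result: for $u_0\in H^\infty$, problem \eqref{bh} has a solution in $C^1([-T,T];H^\infty)$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^2}$ (see \cite{kato} and \cite[Section 2]{hunter}). Its proof is the same as for the Burgers equation, since $\Hi$ drops out of the ordinary energy estimates.

Choose $\epsilon_0=\alpha$ so small that $e^{6C_n\alpha}\le3/2$ for $n=0,1,2$, where $C_n$ is as in Lemma~\ref{lem:der}. Let $u_0\in H^\infty$ with $\|u_0\|_{H^2}\le\epsilon\le\epsilon_0$. Suppose that the solution exists and satisfies $\|u\|_{H^2}\le2\epsilon$ on an interval $J\subset I^\epsilon$. Then $\|u_x\|_A\le2\epsilon$, and Lemma~\ref{lem:der} with $\delta=2\epsilon$ gives
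\begin{equation}
\label{smooth}
\|u^{(n)}(t)\|_{L^2}\le e^{6C_n\alpha}\|u^{(n)}(0)\|_{L^2},\qquad t\in J,\quad n\ge0 .
\end{equation}
In particular $\|u\|_{H^2}\le3\epsilon/2$ on $J$. By continuity and the local result, the solution extends to $I^\epsilon$, and these bounds hold on all of $I^\epsilon$.

\emph{General data.} Let $u_0$ be as in $(a)$, let $P_\lambda$ be the Fourier projection onto $|\xi|\le\lambda$, and put $Q_\lambda=1-P_\lambda$. The previous step provides solutions $u^\lambda$ on $I^\epsilon$ with data $P_\lambda u_0$. By Lemma~\ref{lem:diff} with $\delta=2\epsilon$, they converge in $C(I^\epsilon;L^2)$ as $\lambda\to\infty$. The limit $u$ solves \eqref{bh}, with $uu_x=\frac12(u^2)_x$, in the sense of distributions, and
\[
\|u(t)\|_{L^2}=\|u_0\|_{L^2},\qquad \|u(t)-u^\lambda(t)\|_{L^2}\lesssim\|Q_\lambda u_0\|_{L^2}.
\]
Fix $0<s\le k$ and let $n=\lceil s\rceil+1$; implicit constants below depend only on $n$. For all $\lambda>0$ and $t\in I^\epsilon$, the last bound and \eqref{smooth} give
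\begin{align*}
\|Q_\lambda u(t)\|_{L^2}^2
&\le2\|u(t)-u^\lambda(t)\|_{L^2}^2+2\lambda^{-2n}\|\partial_x^nu^\lambda(t)\|_{L^2}^2\\
&\lesssim\int\min\big(1,|\xi|/\lambda\big)^{2n}|\hat u_0(\xi)|^2\,d\xi=:\rho(\lambda).
\end{align*}
By Fubini's theorem, for any $f\in L^2$,
\begin{equation}
\label{fubini}
\|f\|_{\dot H^s}^2=2s\int_0^\infty\lambda^{2s-1}\|Q_\lambda f\|_{L^2}^2\,d\lambda,
\end{equation}
and also
\[
2s\int_0^\infty\lambda^{2s-1}\rho(\lambda)\,d\lambda=\frac{n}{n-s}\int|\xi|^{2s}|\hat u_0(\xi)|^2\,d\xi .
\]
Thus $\|u(t)\|_{\dot H^s}\lesssim\|u_0\|_{\dot H^s}$, which proves the bound in $(a)$. Next apply \eqref{fubini} to $f=u(t)-u(t')$ with $s=k$. The integrand is dominated by a multiple of $\lambda^{2k-1}\rho(\lambda)$ and tends to zero as $t'\to t$, so $u\in C(I^\epsilon;H^k)$. Since $H^k$ is an algebra, the equation gives $u\in C^1(I^\epsilon;H^{k-1})$.

\emph{Uniqueness and part $(b)$.} Lemma~\ref{lem:diff} places no restriction on the size of $\delta$, so it gives uniqueness in $C(I^\epsilon;H^2)\cap C^1(I^\epsilon;H^1)$. Finally, the bound in $(a)$ with $s=2$ shows that the solutions in $(b)$ satisfy $\|\partial_xu_i\|_A\lesssim\epsilon$ on $I^\epsilon$, with a universal constant. Lemma~\ref{lem:diff} then yields $(b)$.
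\end{proof}

\begin{thebibliography}{99}

\bibitem{abitz} T.~Alazard, N.~Burq, M.~Ifrim, D.~Tataru and C.~Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{biello} J.~Biello and J.~K.~Hunter, \emph{Nonlinear Hamiltonian waves with constant frequency and surface waves on vorticity discontinuities}, Comm. Pure Appl. Math. \textbf{63}, 2010, 303--336.

\bibitem{bona} J.~L.~Bona and R.~Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278}, 1975, 555--601.

\bibitem{ccg} A.~Castro, D.~C\'ordoba and F.~Gancedo, \emph{Singularity formations for a surface wave model}, Nonlinearity \textbf{23}, 2010, 2835--2847.

\bibitem{ccz} A.~Castro, D.~C\'ordoba and F.~Zheng, \emph{Stability of traveling waves for the Burgers-Hilbert equation}, Anal. PDE \textbf{16}, 2023, 2109--2145.

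\bibitem{cotlar} M.~Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana \textbf{1}, 1955, 105--167.

\bibitem{dmp} L.~Dawson, H.~McGahagan and G.~Ponce, \emph{On the decay properties of solutions to a class of Schr\"odinger equations}, Proc. Amer. Math. Soc. \textbf{136}, 2008, 2081--2090.

\bibitem{ew} M.~Ehrnstr\"om and Y.~Wang, \emph{Enhanced existence time of solutions to the fractional Korteweg-de Vries equation}, arXiv:1804.06297.

\bibitem{hunter} J.~K.~Hunter and M.~Ifrim, \emph{Enhanced life span of smooth solutions of a Burgers-Hilbert equation}, SIAM J. Math. Anal. \textbf{44}, 2012, 2039--2052.

\bibitem{hitw} J.~K.~Hunter, M.~Ifrim, D.~Tataru and T.~K.~Wong, \emph{Long time solutions for a Burgers-Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143}, 2015, 3407--3412.

\bibitem{hmsz} J.~K.~Hunter, R.~C.~Moreno-Vasquez, J.~Shu and Q.~Zhang, \emph{On the approximation of vorticity fronts by the Burgers-Hilbert equation}, arXiv:2006.08163.

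\bibitem{kato} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58}, 1975, 181--205.

\bibitem{marsden} J.~Marsden and A.~Weinstein, \emph{Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids}, Physica D \textbf{7}, 1983, 305--323.

\bibitem{tartar} L.~Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9}, 1972, 469--489.

\bibitem{tricomi} F.~G.~Tricomi, \emph{On the finite Hilbert transformation}, Quart. J. Math. \textbf{2}, 1951, 199--211.

\end{thebibliography}
\end{document}
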